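\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ee{{\mathcal E}}
\def\OO{{\mathcal O}}
\def\mm{{\mathfrak m}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Ct{{\mathbb C}(\!(t)\!)}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\MV}{MV}

\begin{document}

\title[B\'ezout's Theorem for Differential Varieties]{B\'ezout's Theorem in\\ Differential Algebraic Geometry:\\ Degree, Intersection Multiplicities, and\\ Conservation of Number}
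\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, a numerical intersection theory for ordinary differential varieties is developed. The points of a differential variety of dimension zero, which are usually infinite in number, are counted by an Euler characteristic, and this count is shown to be conserved under specialization. Every differential variety then has an integer degree, and B\'ezout's theorem is proved, as an equality with multiplicities, for arbitrary projective differential varieties. As a consequence, two projective differential varieties of nonzero degree always meet in at least the expected dimension, while Ritt's anomalous example has degree zero. Furthermore, the count for $n$ generic differential polynomials in $n$ variables is the product of their degrees, and the count for a generic sparse system is a mixed volume. Neither depends on the orders of the equations.
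\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The intersection theory of algebraic varieties in projective space rests on three facts. Varieties of complementary dimensions meet. The number of intersection points, counted properly, is unchanged when the varieties move. And this number is the product of the degrees.

In the differential algebraic geometry of Ritt and Kolchin, the first fact is false and the other two have had no meaning. Ritt \cite[p.~133]{ritt} showed that the general solution of
\begin{equation}\label{eq-ritt}
y_1^5-y_2^5+y_3(y_1y_2'-y_2y_1')^2
\end{equation}
meets the plane $y_3=0$ only at the origin. This general solution is a cone, so it defines a differential curve in the projective plane which misses a line. Kolchin \cite{kol} showed that differential projective space is not complete, so intersections can disappear in a limit. Moreover, an intersection of differential dimension zero is the solution set of a determined system of differential equations, and is usually infinite. In the list of problems closing his book, Ritt asked whether there is any regularity in the theory of intersections \cite[p.~178]{ritt}.

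Work on this question has mainly concerned dimension and order. Ritt's paper on B\'ezout's theorem \cite{ritt43} is about orders. For the dimension conjecture and Jacobi's bound, see \cite{li}. Gao, Li, and Yuan \cite{gly} proved that a generic hypersurface of order $s$ cuts an irreducible differential variety of dimension $d>0$ and order $h$ in an irreducible one of dimension $d-1$ and order $h+s$; see also \cite{freitag}. From the differential Chow form they obtained two notions of degree. These are positive, so by Ritt's example neither satisfies a B\'ezout equality valid in every position. Hrushovski and Pillay \cite{hp} and Binyamini \cite{bin} gave upper bounds of B\'ezout and Bernstein type for systems with finitely many solutions.

In this paper, we show that the second and third facts hold for all ordinary differential varieties, and that the first can fail only in degree zero. We work in a universal ordinary differential field of characteristic zero. Dimension always means differential dimension. A {\em $0$-cycle} is an integer valued Kolchin constructible function whose support has dimension at most zero. For a nonzero differential polynomial $F$, let $m_F(a)$ be the lowest degree of a term of $F(a+y)$. The first part of the paper provides the count and its conservation.

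\begin{theorem}\label{th-main1}
There is a unique additive integer valued function $\chi$ on $0$-cycles, equal to $1$ on points, with the following two properties.

1. $\chi(m_F)=\deg F$ for every nonzero differential polynomial $F$ in one variable.

2. For a $0$-cycle $\varphi$ and a constructible map $f$, the function $f_*\varphi(b)=\chi(\varphi\one_{f=b})$ is a $0$-cycle, and $\chi(f_*\varphi)=\chi(\varphi)$.

Furthermore, a $0$-cycle $\varphi$ on $\PP^n$ depending on a differential parameter $\eps$ has a canonical limit as $\eps\to0$. The limit is a $0$-cycle supported on specializations of points of $\supp\varphi$, and $\chi(\lim\varphi)=\chi(\varphi)$.
\end{theorem}

We write $\chi(X)$ for $\chi(\one_X)$. For a constructible set $X\subset\PP^n$ of dimension at most $d$, put
$$\deg_dX=\chi(X\cap\Lambda),$$
where $\Lambda$ is a generic linear space of codimension $d$. The {\em degree} of a differential variety $V$ of dimension $d$ is $\deg V=\deg_dV$. For algebraic varieties this is the usual degree. In general it may be zero or negative. The main result of the paper is the following.

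\begin{theorem}[Differential B\'ezout Theorem]\label{th-main2}
Let $V,W\subset\PP^n$ be differential varieties of dimensions $d$ and $e$, and suppose $p=d+e-n\ge0$.

1. For a generic projective transformation $g$, the set $V\cap gW$ has dimension at most $p$, and $\deg_p(V\cap gW)=\deg V\cdot\deg W$.

2. Suppose $\dim(V\cap W)\le p$. Then each irreducible differential variety $Z\subset V\cap W$ of dimension $p$ has a canonical multiplicity $i(Z)\in\Z$, only finitely many of these are nonzero, and
$$\sum_Z i(Z)\deg Z=\deg V\cdot\deg W.$$
For algebraic varieties, the $i(Z)$ are the classical multiplicities.

3. If $\deg V\ne0$ and $\deg W\ne0$, then $V\cap W$ is nonempty and has dimension at least $p$.
\end{theorem}

There is no hypothesis on orders or singularities, and statements 2 and 3 involve no genericity. The sum in statement 2 includes subvarieties of the components which have the same dimension and smaller order. Ritt's curve has degree $0$ (Example \ref{ex-ritt}), so its empty intersection with a line agrees with the theorem.

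We also compute degrees from equations. Following \cite{gly}, a {\em generic differential polynomial} of order $s$ and degree $m\ge1$ contains all monomials of order at most $s$ and degree at most $m$, with differentially independent coefficients. The {\em multidegree} of a Laurent differential monomial $\prod_{j,l}(y_j^{(l)})^{a_{jl}}$ is the vector $(\sum_la_{jl})_j\in\Z^n$. Generic systems with prescribed Laurent monomials were introduced in \cite{lyg}.

\begin{theorem}\label{th-main3}
a) Let $V\subset\A^n$ be a differential variety of dimension $d>0$, and $f$ a generic differential polynomial of degree $m$ and any order. Then $\deg_{d-1}(V\cap\{f=0\})=m\deg V$. In particular, $n$ generic differential polynomials of degrees $m_1,\ldots,m_n$ in $n$ variables have a solution set with $\chi=m_1\cdots m_n$.

b) Let $V\subset\PP^n$ be a differential variety of dimension $d$, and let $F_1,\ldots,F_d$ be arbitrary differentially homogeneous polynomials of degrees $m_i\ge1$. Then the limit of the sections of $V$ by generic perturbations of the $F_i$ is a $0$-cycle on $V\cap\{F_1=\cdots=F_d=0\}$ with $\chi=m_1\cdots m_d\deg V$.

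c) {\rm (Differential Bernstein Theorem)} Let ${\mathcal A}_1,\ldots,{\mathcal A}_n$ be nonempty finite sets of Laurent differential monomials of order at most $s$ in $y_1,\ldots,y_n$. Let $f_i=\sum_{M\in{\mathcal A}_i}u_{iM}M$ with differentially independent $u_{iM}$, and let $P_i\subset\R^n$ be the convex hull of the multidegrees of ${\mathcal A}_i$. Then
$$\chi\{y:\ f_1=\cdots=f_n=0,\ \ y_j^{(l)}\ne0\ (1\le j\le n,\ 0\le l\le s)\}=\MV(P_1,\ldots,P_n),$$
where the mixed volume is normalized by $\MV(P,\ldots,P)=n!\,{\rm vol}(P)$.
\end{theorem}

The first property in Theorem \ref{th-main1} already determines $\chi$ on the line. The difficulty is to show that the count, and its share in a neighborhood of each point, do not depend on the coordinate. For this we count solutions in a field of complex transseries. We use the Newton diagram method of van der Hoeven \cite{vdh} and the theory of Aschenbrenner, van den Dries, and van der Hoeven \cite{adh,adhdim}. We also use van den Dries's extension of the semialgebraic Euler characteristic to discrete definable sets of transseries \cite{vdd}. Theorem \ref{th-disc} identifies this Euler characteristic with the Newton degree. Our limit is modeled on Verdier's specialization of constructible functions \cite{verdier}. The definition of multiplicity by moving one variety, and the use of the join, come from classical intersection theory \cite{fulton,vdw}.

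The paper has six further sections. Section 2 contains preliminaries. In Section 3, the count $\chi$ is constructed. In Section 4, limits are defined, Theorem \ref{th-main1} is completed, and generic intersections are shown to be stable under perturbation. In Section 5, Theorem \ref{th-main2} and parts a) and b) of Theorem \ref{th-main3} are proved. Part c) is proved in Section 6. Section 7 lists some open problems.

\section{Preliminaries}

\subsection{Constructible functions and dimension}
Let $\ee$ be an uncountable saturated differentially closed field of characteristic zero with derivation $\delta$. The letter $k$ always denotes a $\delta$-subfield which is finitely generated over $\Q$. A tuple is {\em generic} over $k$ if it is $\delta$-independent over $k$. Generic forms, matrices, and linear spaces have coefficients generic over a field of definition of all the data given before them.

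A set is {\em constructible} if it is a Boolean combination of $\delta$-varieties. A map is constructible if its graph is. A {\em constructible function} $\varphi$ is a finite $\Z$-combination of indicator functions $\one_X$ of constructible sets. If $X$ is defined over $k$, then $\dim X$ is the largest $\delta$-transcendence degree over $k$ of a point of $X$. We put $\dim\varphi=\dim\supp\varphi$.

We use the standard consequences of quantifier elimination and saturation \cite{marker}. Images of constructible sets are constructible, and dimension is constructible in families. A constructible set invariant under ${\rm Aut}(\ee/k)$ is defined over $k$. Constructible maps are piecewise $\delta$-rational. Thus constructible sets, maps, and functions can be evaluated at points with coordinates in any $\delta$-field containing a field of definition, and identities between them remain true there.

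\begin{lemma}\label{lm-gen}
Let $X\subset\PP^n$ be constructible over $k$ of dimension $d\geq0$, and let $\ell=\ell_1/\ell_0$ be a quotient of linear forms with coefficients $c$ generic over $k$.

1) A generic linear space of codimension $r$ meets $X$ in dimension $d-r$ if $r\le d$, and misses $X$ if $r>d$.

2) If $d=0$, then $\ell$ is defined and injective on $X$.

3) If $a\in\PP^n$ is not $\delta$-algebraic over $k$ and $c$ is generic over $k\langle a\rangle$, then $\ell(a)$ is $\delta$-transcendental over $k\langle c\rangle$.
\end{lemma}
\begin{proof}
1) follows from \cite[Theorem 1.1 and Lemma 5.3]{gly}, applied in affine charts. For 2), let $a\ne b$ be in $X$. The tuple $c$ is still generic over $k\langle a,b\rangle$, so $\ell_0(a)\ne0$ and $\ell_1(a)\ell_0(b)\ne\ell_1(b)\ell_0(a)$. For 3), note that $a$ is a rational function of $n$ independent copies of $c$ and the corresponding values $\ell(a)$. If the claim were false, $a$ would be $\delta$-algebraic over $k$ and these copies, and hence over $k$.
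\end{proof}

\subsection{Multiplicities of a differential polynomial}
The function $m_F$ is constructible, and $m_{FG}=m_F+m_G$. In the next two lemmas, $k$ may be any $\delta$-field of characteristic zero.

\begin{lemma}\label{lm-basis}
The functions $m_F$, for irreducible $F\in k\{y\}$ taken up to scalars, form a basis of the group of $0$-cycles on $\A^1$ defined over $k$.
\end{lemma}
\begin{proof}
Call the transcendence degree of $k\langle a\rangle$ over $k$ the order of $a$. Let $F$ be irreducible of order $h$. At the generic zeros of its general solution the separant is nonzero, so $m_F=1$ there. All other zeros of $F$ have order less than $h$.

The points of maximal order in the support of a $0$-cycle are the generic zeros of finitely many general solutions. Subtracting multiples of the corresponding $m_F$ lowers the maximal order. So the $m_F$ generate the group. Given a linear relation among them, evaluation at a generic zero of a polynomial of maximal order in the relation shows that its coefficient is zero.
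\end{proof}

We can therefore define, for $0$-cycles on $\A^1$,
\begin{equation}\label{eq-chi1}
\chi_1\Big(\sum c_im_{F_i}\Big)=\sum c_i\deg F_i.
\end{equation}
Both $m_F$ and $\deg F$ are additive on products. Hence (\ref{eq-chi1}) holds for reducible $F_i$ too, and $\chi_1$ does not depend on $k$.

In a constructible family of $0$-cycles, consider the members having an expression $\sum c_im_{F_i}$ with given $c_i$ and given orders and degrees of the $F_i$. They form a constructible set, and by saturation finitely many such sets cover the family. So $\chi_1$ is constructible in families.

\begin{lemma}\label{lm-restr}
Let $G(z,y)$ be a nonzero $\delta$-polynomial over $k$ in tuples of variables $z$ and $y$, and let $u$ be generic over $k$. Then $m_{G(u,\cdot)}(b)=m_G(u,b)$ for every $b$.
\end{lemma}
\begin{proof}
The inequality $\ge$ is clear. Each $\partial/\partial u_i^{(j)}$ extends to a $k$-derivation of the field $k\langle u,b\rangle$. Applying it shows the following: if a polynomial $H$ and all its first partial derivatives in the variables $y_r^{(l)}$ vanish at $(u,b)$, then so does $\partial H/\partial z_i^{(j)}$. Suppose that all partial derivatives of $G$ of order less than $m$ in the $y_r^{(l)}$ vanish at $(u,b)$. By induction on the number of differentiations in the $z_i^{(j)}$, all partial derivatives of order less than $m$ vanish there.
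\end{proof}

\subsection{Newton diagrams}\label{sec-newton}
Consider a valued $\delta$-field with valuation ring $O$ and maximal ideal $o$. We write $f\preceq g$, $f\prec g$, and $f\asymp g$ for $f\in gO$, $f\in go$, and $fO=gO$. A {\em disc} is a set $b+I$, where $I$ is any $O$-submodule of the field. Points and the whole field are discs. For $g\ne0$, the discs $b+gO$ and $b+go$ are called {\em closed} and {\em open}.

We will meet two situations in which to each nonzero $\delta$-polynomial $F$ in one variable, each $b$, and each $g\ne0$ there is attached a nonzero $\delta$-polynomial $N_{b,g}$ over the residue field, a leading part of $F(b+gy)$, with the following properties.

\smallskip
(D1) If $c\preceq1$ has residue $\bar c$, then $N_{b+cg,g}(y)$ is proportional to $N_{b,g}(\bar c+y)$.

(D2) For each $b$ there are nonzero {\em thresholds} $g_1\prec\cdots\prec g_r$ and integers $m_F(b)=i_0<\cdots<i_r=\deg F$ as follows. If $g\asymp g_l$, then the lowest and highest degrees in $N_{b,g}$ are $i_{l-1}$ and $i_l$. For any other $g$, $N_{b,g}$ is homogeneous of degree $i_l$, where $l$ is the number of thresholds $\prec g$.
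\smallskip

Define $\nu_F(b+I)=i_l$, where $l$ is the number of thresholds in $I$. For $I\ne0$ this is the maximum of $\deg N_{b,g}$ over the nonzero $g\in I$, so by (D1) it does not depend on the center $b$. The function $\nu_F$ is nondecreasing under inclusion of discs. We have $\nu_F(\{b\})=m_F(b)$ and
\begin{equation}\label{eq-nu}
\nu_F(b+gO)=\deg N_{b,g},\qquad \nu_F(b+cg+go)=m_{N_{b,g}}(\bar c).
\end{equation}

\begin{lemma}\label{lm-descent}
Let $\nu=\sum c_i\nu_{F_i}$ with $c_i\in\Z$. Suppose that each closed disc with $\nu\ne0$ properly contains a disc with $\nu\ne0$, and that each chain of discs with $\nu\ne0$ has a common point. Then each disc with $\nu\ne0$ contains a point $b$ with $\sum c_im_{F_i}(b)\ne0$.
\end{lemma}
\begin{proof}
Take a maximal chain of subdiscs with $\nu\ne0$, and let $b+I$ be its intersection. There are only finitely many thresholds at $b$, so $\nu(b+I)$ is the value of $\nu$ on all sufficiently small members of the chain. It is therefore nonzero. If $I\ne0$, choose a nonzero $g\in I$ at least as large as every threshold in $I$. Then $\nu(b+gO)\ne0$, and a smaller disc with $\nu\ne0$ contradicts maximality. So $I=0$.
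\end{proof}

\section{Counting the points of a zero dimensional differential variety}

In this section, we prove that $\chi_1$ is computed by an Euler integral over transseries. It will follow that $\chi_1$ is independent of the coordinate.

\subsection{Euler integration over transseries}
Let $\T$ be the ordered valued differential field of transseries in $x$, with $\partial=d/dx$ \cite{adh}. Fix a $|\T|^+$-saturated elementary extension $R$ of $\T$, with real closed constant field $C$. In this section, {\em definable} means definable with parameters in $R$. Quotients by definable equivalence relations are allowed.

A definable set has {\em depth} $0$ if it has at most one element. It has depth at most $s+1$ if it admits a definable map to some $C^m$, called a {\em witness}, whose fibers have depth at most $s$. A set of finite depth will be called {\em thin}. We need two known facts.

\smallskip
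(T1) Every definable subset of $C^m$ is semialgebraic \cite[Theorem 16.0.2]{adh}.

(T2) Every definable subset of $R^n$ of differential dimension zero is thin \cite[Section 6]{adhdim}.
\smallskip

The next result is due to van den Dries \cite{vdd}. We recall the argument, since we need it for quotient sets.

\begin{lemma}\label{lm-fubini}
Definable subsets, images, finite unions, and finite products of thin sets are thin. The semialgebraic Euler characteristic and dimension extend to invariants $E(X)$ and $\rk X$ of thin sets, which are definable in families. For each definable surjection $f:X\to Y$ of thin sets,
\begin{align*}
E(X)&=\textstyle\sum_j j\,E\{y\in Y:E(f^{-1}(y))=j\},\\
\rk X&=\textstyle\max_j\big(j+\rk\{y\in Y:\rk f^{-1}(y)=j\}\big).
\end{align*}
A thin set of rank zero is finite.
\end{lemma}
\begin{proof}
Among the closure properties, only the one for images is not immediate. Let $f:X\to Y$ be onto and let $w$ be a witness for $X$. By (T1), one can choose $w_1(y)\in w(f^{-1}(y))$ definably. Each fiber of $w_1$ lies in the image of a fiber of $w$, so induction on depth applies.

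We construct the invariants by induction on $s$. The induction includes two claims: the formulas hold for all maps from sets of depth at most $s$ into $C^m$; and in a definable family, having depth at most $s$ and given invariants is a countable union of definable conditions. By saturation, the second claim gives definability in families.

If $X$ has depth at most $s+1$, define $E(X)$ and $\rk X$ by the formulas for a witness $w$. Let $f$ be any definable map from $X$ to some $C^m$. By induction and the semialgebraic Fubini theorem, the witness $(w,f)$ gives the same values as $w$. Taking $f$ to be a second witness shows that the values are well defined. For general $f$, the restriction of $w$ is a witness for each fiber of $f$, and the same comparison gives the formulas for $f$. The second claim follows by running over the countably many formulas which may define a witness, and using saturation for its fibers.

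The formulas for an arbitrary thin $Y$ now follow by induction on the depth of $Y$, and so does the last assertion.
\end{proof}

For a definable function $\varphi$ with finitely many integer values and thin support, write $\int\varphi=\sum_{j\ne0} jE(\varphi^{-1}(j))$. By Lemma \ref{lm-fubini}, this integral is additive and may be computed fiber by fiber along any definable map.

\subsection{The number of zeros in a disc}
Let $K=R[i]$, with its natural valuation ring $O$ and residue field $C[i]$. We identify $K$ with $R^2$, and make it a $\delta$-field by
$$\delta=-x^2\partial .$$
Rewriting a differential polynomial in terms of a nonzero multiple of the derivation changes neither its degree nor its multiplicities. The real and imaginary parts of a zero of a nonzero $F\in K\{y\}$ are differentially algebraic over $R$, also in elementary extensions. So the zero set of $F$ in $K$ is thin by (T2).

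The field $(K,\partial)$ is algebraically closed, differential-valued of $H$-type, $\omega$-free, and newtonian, and $\partial O\subset o$ \cite[Sections 10.5, 11.7, 14.5]{adh}. Let $N_{b,g}$ be the {\em Newton polynomial} of $F(b+gy)$. It is obtained by rewriting $F(b+gy)$ in terms of the derivation $\phi^{-1}\partial$, dividing by a largest coefficient, and reducing modulo $o$. Here $\phi$ is any sufficiently small active element \cite[Proposition 13.0.1]{adh}; all we need to know about it is that $x^{-2}\prec\phi\preceq1$. We use the following results.

\smallskip
(N1) The Newton polynomials satisfy (D1) and (D2) \cite[Sections 13.2 and 13.5]{adh}.

(N2) Each Newton polynomial has the form $A(y)(y')^j$, where $A$ is an ordinary polynomial over $C[i]$ \cite[Section 13.3]{adh}.

(N3) A chain of discs with $\nu_F>0$ has a common point. Indeed, otherwise $F$ has positive Newton degree in the cut of a divergent pseudo-Cauchy sequence. Then $K$ has a proper immediate differentially algebraic asymptotic extension \cite[Section 11.4]{adh}, which is impossible for an $\omega$-free newtonian field of this kind with divisible value group \cite[Theorem 14.0.2]{adh}.
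\smallskip

A polynomial $A(y)(y')^j$ of positive degree vanishes at some point of $C[i]$. So by (\ref{eq-nu}) and Lemma \ref{lm-descent}, a disc $D$ contains a zero of $F$ if and only if $\nu_F(D)>0$. We now prove a quantitative form of this known fact.

\begin{theorem}\label{th-disc}
For every nonzero $F\in K\{y\}$ and every definable disc $D\subset K$, we have $\int_Dm_F=\nu_F(D)$. In particular, $\int_Km_F=\deg F$.
\end{theorem}
\begin{proof}
Let $Z$ be the zero set of $F$ in $K$. For $a\in D$, let ${\mathcal B}(a,D)$ be the set of the open discs $b+(b-a)o$ with $b\in Z\cap D$ and $b\ne a$. These discs are disjoint, and ${\mathcal B}(a,D)$ is thin, being an image of a subset of $Z$. We claim that
\begin{equation}\label{eq-annulus}
\nu_F(D)=m_F(a)+\int_{B\in{\mathcal B}(a,D)}\nu_F(B).
\end{equation}
The integrand is definable, since the eventual lowest degree of a dominant part is given by a first order condition. Integrate first over the discs of a fixed radius $g$, and write $N_{a,g}=A(y)(y')^j$. These discs are the $a+cg+go$, with $c\in C[i]^\times$, on which $\nu_F$ is positive. By (\ref{eq-nu}), the value of $\nu_F$ there is $j+m_A(c)$. Since $E(C[i]^\times)=0$, the integral over $c$ equals $\deg A-m_A(0)$. This is the difference between the highest and lowest degrees of $N_{a,g}$. By (D2), it is zero except at the thresholds, and its sum over the thresholds in $D-a$ is $\nu_F(D)-m_F(a)$. This proves (\ref{eq-annulus}).

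Put $\theta(D)=\int_Dm_F-\nu_F(D)$. The function $D\mapsto\int_Dm_F$ also satisfies (\ref{eq-annulus}), so
\begin{equation}\label{eq-defect}
\theta(D)=\int_{B\in{\mathcal B}(a,D)}\theta(B).
\end{equation}
Call a definable disc {\em bad} if $\theta\ne0$. A bad disc meets $Z$ and has $\nu_F>0$. Suppose that bad discs exist, and choose one, $D_0$, with $r=\rk(Z\cap D_0)$ minimal. Take a maximal chain of bad subdiscs of $D_0$. By (N3), it has a common point $a$.

Every bad $B\in{\mathcal B}(a,D_0)$ has $\rk(Z\cap B)=r$. By Lemma \ref{lm-fubini}, there are only finitely many such $B$. By (\ref{eq-defect}), each member of the chain contains one of them. Hence one of them lies in all members of the chain. It does not contain $a$, so it is not itself a member. This contradicts maximality.
\end{proof}

\subsection{A coarser valuation}
Let
$$\OO=\{f\in K:\ f\preceq1\ \text{ or }\ \partial f\prec f\}.$$
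This is a definable valuation ring containing $O$, the flattening of $O$ \cite[Section 9.4]{adh}. Denote its valuation by $v$, its maximal ideal by $\mm$, and its residue field by $\kappa$. A bar denotes reduction modulo $\mm$. Note that $x$ is a unit of $\OO$ and $e^x\notin\OO$.

Clearly $\delta\OO\subset\OO$. Each element of $\mm$ is the square of an element of $\mm$, so $\delta\mm\subset\mm$. Thus $\kappa$ is a $\delta$-field. If $g\ne0$ and $v(g)\ne0$, then for any $N\ge1$ we can write $g=h^{\pm N}$ with $h\in\mm$, and then $g^{(j)}/g\in h^{-j}\OO$. Hence
\begin{equation}\label{eq-small}
v(g^{(j)}/g)>-\eta\,|v(g)|\quad\text{for every rational }\eta>0 .
\end{equation}

\begin{lemma}\label{lm-coarse}
Let $F\in\OO\{y\}$ with $\bar F\ne0$, and let $a\in\OO$. Then
$$\int_{a+\mm}m_F=m_{\bar F}(\bar a),\qquad\int_\OO m_F=\deg\bar F .$$
Consequently, the zero set of $\bar F$ in $\kappa$ is thin, and $\int_\kappa m_{\bar F}=\deg\bar F$.
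\end{lemma}
\begin{proof}
We may assume $a=0$. Let $F_j$ be the homogeneous part of degree $j$, and $v(F_j)$ the least valuation of its coefficients. Put $m=m_{\bar F}(0)$ and $d=\deg\bar F$. Then $v(F_j)\ge0$ for all $j$, with equality for $j=m,d$, and with strict inequality for $j\notin[m,d]$.

The passage from $\delta$ to $\phi^{-1}\partial$ is an invertible linear substitution over $\OO$ in $y,y',\ldots$. So is $y\mapsto gy$ if $v(g)=0$. Such substitutions preserve each $v(F_j)$. Thus, for $v(g)=0$, all degrees in $N_{0,g}$ lie in $[m,d]$.

If $v(g)\ne0$, the substitution $y\mapsto gy$ is $g$ times a unipotent substitution. By (\ref{eq-small}), applied to the latter and its inverse, $v(F_j(gy))$ differs from $v(F_j)+jv(g)$ by less than $\eta|v(g)|$ for every $\eta>0$. So all degrees in $N_{0,g}$ are at most $m$ if $v(g)>0$, and at least $d$ if $v(g)<0$.

By (D2), these bounds force $\nu_F(\mm)=m$ and $\nu_F(\OO)=d$. Now apply Theorem \ref{th-disc}. The first formula shows that each zero of $\bar F$ lifts to a zero of $F$, so the zero set of $\bar F$ is thin. Integration along $\OO\to\kappa$ gives the last assertion.
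\end{proof}

Put $t=1/x$. Then $(\Ct,d/dt)$ is a $\delta$-subfield of $\OO$, and therefore also of $\kappa$. A {\em realization} of $k$ is a $\delta$-embedding $k\to\Ct$. Every finitely generated $k$ has one, by Seidenberg's embedding theorem \cite{seid}. A realization of $k$ extends to $k\langle c\rangle$ for generic $c$, because $\Ct$ has infinite $\delta$-transcendence degree over any countable subfield.

\subsection{Definition of the count}
Let $\varphi$ be a $0$-cycle on $\PP^n$. By Lemma \ref{lm-gen}, there is a constructible injection $\ell:\supp\varphi\to\A^1$. Transport $\varphi$ by $\ell$ and put $\chi(\varphi)=\chi_1(\ell_*\varphi)$. Subsets of affine spaces and of products of projective spaces are regarded as subsets of a projective space in the usual way.

\begin{theorem}\label{th-chi}
The number $\chi(\varphi)$ does not depend on $\ell$, and it is constructible in families. If $\varphi$ is defined over a $\delta$-subfield of $\Omega$, where $\Omega$ is $K$ or $\kappa$, then
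\begin{equation}\label{eq-chiint}
\chi(\varphi)=\int_{\PP^n(\Omega)}\varphi .
\end{equation}
Moreover, $\chi$ has properties 1 and 2 of Theorem \ref{th-main1}, and is the only such function.
\end{theorem}
\begin{proof}
Suppose that $\varphi$ and $\ell$ are defined over $\Omega$, and write $\ell_*\varphi=\sum c_im_{F_i}$ over $\Omega$. Both $\ell$ and its inverse preserve $\Omega$-points. By Theorem \ref{th-disc} or Lemma \ref{lm-coarse},
$$\int_{\PP^n(\Omega)}\varphi=\sum c_i\int_\Omega m_{F_i}=\chi_1(\ell_*\varphi).$$
Given two injections, apply this to a realization of a common field of definition. The left side does not involve $\ell$, so $\chi$ is well defined. It is constructible in families because $\chi_1$ is.

The quotients of linear forms which are defined and injective on $\supp\varphi$ include a nonempty Kolchin open set. This set has an $\Omega$-point, since $\Omega$ contains a nonconstant \cite[p.~35]{ritt}. This proves (\ref{eq-chiint}) in general.

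For a constructible map $f$, the function $f_*\varphi$ is constructible by the above, and its support has dimension at most zero. Realize a field of definition of $f$ and $\varphi$. By (\ref{eq-chiint}), the value of $f_*\varphi$ at each $K$-point is the integral of $\varphi$ over the $K$-points of the fiber. So $\chi(f_*\varphi)=\chi(\varphi)$ by Lemma \ref{lm-fubini}. Uniqueness follows from Lemmas \ref{lm-gen} and \ref{lm-basis}.
\end{proof}

\begin{example}
For $F=(y')^2-4y$, the general solution $(t+c)^2$ contributes $1$, and so does the singular solution $0$. The solution sets of the Painlev\'e equations $y''=6y^2+t$ and $y''=2y^3+ty+\alpha$ have $\chi=2$ and $\chi=3$. By (\ref{eq-chiint}), the count of the constant points of an algebraic variety over the constants is its usual Euler characteristic. For a smooth projective curve of genus $g$, this is $2-2g$.
\end{example}

\section{Conservation of number}

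\subsection{The limit of a family of $0$-cycles}
Let $\eps$ be a $\delta$-indeterminate over $\ee$. A {\em family over $k$} is a $0$-cycle defined over $k\langle\eps\rangle$, with points taken in a larger universal field. In other words, it is the generic member of a constructible family with one parameter. Put
$$\tau_0=1/\eps,\qquad\tau_{j+1}=\tau_j'/\tau_j .$$
Then $k\langle\eps\rangle=k(\tau_0,\tau_1,\ldots)$. We give this field the valuation which is trivial on $k$, and for which each $\tau_j$ is infinitely large and exceeds all powers of $\tau_{j+1}$. Its residue field is $k$. For a nonzero $\delta$-polynomial $F$ over $k\langle\eps\rangle$, let $\bar F\ne0$ be its reduction after division by a largest coefficient.

By saturation, $R$ has an element greater than all of $\T$. Fix one and identify it with $\tau_0$. If $|f|>\T$, then $|f|/e^h>x$ for every $h\in\T$, so $\partial f/f>\partial h$. Hence $|\tau_j|>\T$ for all $j$, and $\tau_j\notin\OO$. By (\ref{eq-small}), $\tau_{j+1}^N/\tau_j\in\mm$ for all $N$. Therefore every realization of $k$ extends to an embedding of valued $\delta$-fields $k\langle\eps\rangle\to(K,\OO)$.

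For $a\in\PP^n(\kappa)$, let $B_a$ be the set of points of $\PP^n(K)$ which reduce to $a$.

\begin{theorem}\label{th-limit}
Let $\varphi$ be a family over $k$ on $\PP^n$. There is a unique $0$-cycle $\lim\varphi$ over $k$ such that for every realization of $k$,
\begin{equation}\label{eq-lim}
(\lim\varphi)(a)=\int_{B_a}\varphi\qquad\text{for all }a\in\PP^n(\kappa).
\end{equation}
It is additive in $\varphi$, does not change when $k$ is enlarged, and satisfies
$$\chi(\lim\varphi)=\chi(\varphi).$$
If $\varphi$ is defined over $k$ itself, then $\lim\varphi=\varphi$.
\end{theorem}
\begin{proof}
For any $a\in\PP^n(\ee)$, the field $k\langle a\rangle$ has a realization. So (\ref{eq-lim}) determines $\lim\varphi$. This gives uniqueness, additivity, and independence of $k$.

In each affine chart, each coordinate satisfies on $\supp\varphi$ an equation $F=0$, with $F\ne0$ over $k\langle\eps\rangle$. The equations $\bar F=0$ define, chart by chart, a constructible set $S$ over $k$ of dimension at most zero. It contains the reduction of every point of $\supp\varphi$.

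Let $\ell$ be a quotient of linear forms with coefficients $c$ generic over $k$. It is defined and injective on $S$, and also on $\supp\varphi$. Write $\ell_*\varphi=\sum c_im_{F_i}$ over $k\langle c,\eps\rangle$. Define
\begin{equation}\label{eq-limdef}
(\lim\varphi)(a)=\sum c_i\,m_{\bar F_i}(\ell(a))\quad\text{for }a\in S,
\end{equation}
and put $\lim\varphi=0$ outside $S$. For $a\in S$, every $c$ generic over $k$ is generic over $k\langle a\rangle$. So this constructible function does not depend on $c$, and it is defined over $k$.

Extend a given realization to $k\langle c\rangle$. For $a\in S(\kappa)$, a $K$-point $y$ of $\supp\varphi$ reduces to $a$ if and only if $\ell(y)$ reduces to $\ell(a)$. So (\ref{eq-lim}) follows from Lemma \ref{lm-coarse}. For $a\notin S$ both sides are zero.

Integrating (\ref{eq-lim}) over $a$ and using (\ref{eq-chiint}) for $\kappa$ and for $K$ gives $\chi(\lim\varphi)=\chi(\varphi)$. If $\varphi$ is defined over $k$, we can take $\bar F_i=F_i$, and the last assertion follows.
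\end{proof}

Note that formula (\ref{eq-limdef}) is purely algebraic. Transseries serve only to show that it has the right invariance.

\subsection{The support of the limit}
The field $K$ contains elements whose derivatives are very much larger than the elements themselves. We now show that such elements can be ignored when locating the limit.

Let $\HH$ be the field of Hahn series with coefficients in $\ee$ in the monomials $\prod_j\tau_j^{q_j}$. Here the $q_j$ are rational and almost all zero, and the monomials are ordered lexicographically. Since $\tau_1\succ\tau_2\succ\cdots\succ1$, the rule $\tau_j'=\tau_j\tau_{j+1}$ defines a termwise derivation on $\HH$ extending $\delta$. It preserves the valuation ring and its maximal ideal. The field $\HH$ contains $\ee\langle\eps\rangle$ and has residue field $\ee$. It is spherically complete, so every chain of discs has a common point. Moreover,
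\begin{equation}\label{eq-tame}
y'\preceq\tau_1y\quad(y\in\HH),\qquad\eps\tau_1^N\prec1\quad(N\ge0).
\end{equation}

\begin{theorem}\label{th-support}
If $(\lim\varphi)(a)\ne0$ for $a\in\PP^n(\ee)$, then some $y\in\PP^n(\HH)$ with $\varphi(y)\ne0$ reduces to $a$.
\end{theorem}
\begin{proof}
For $F\in\HH\{y\}$, let $N_{b,g}\in\ee\{y\}$ be the reduction of $F(b+gy)$ after division by a largest coefficient. Then (D1) is clear. Let $v$ now denote the valuation of $\HH$. If $P$ and $Q$ are nonzero and homogeneous with $\deg P>\deg Q$, then
$$v(g)\mapsto v(P(gy))-v(Q(gy))$$
is a strictly increasing bijection of the value group. This is the Equalizer Theorem \cite[Theorem 6.0.1 and Section 6.1]{adh}, which holds whenever the derivation preserves the maximal ideal and the value group is divisible. Applied to the homogeneous parts of $F(b+y)$, it gives (D2).

Use the notation of (\ref{eq-limdef}), and put $\nu=\sum c_i\nu_{F_i}$. On the open unit disc around $\ell(a)$, the value of $\nu$ is $(\lim\varphi)(a)\ne0$. Suppose $\nu\ne0$ on a closed disc, and let $N_i$ be the leading parts of the $F_i$ on it. Then $\chi_1(\sum c_im_{N_i})\ne0$, so $\sum c_im_{N_i}$ is nonzero at some point of $\ee$. By (\ref{eq-nu}), $\nu\ne0$ on the corresponding open subdisc.

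Thus Lemma \ref{lm-descent} applies. It gives $b\in\HH$ reducing to $\ell(a)$ with $(\ell_*\varphi)(b)\ne0$. The point $y\in\supp\varphi$ with $\ell(y)=b$ has coordinates in $\HH$. Its reduction lies in $S$ and has the same image under $\ell$ as $a$, so it equals $a$.
\end{proof}

Theorems \ref{th-chi}, \ref{th-limit}, and \ref{th-support} together prove Theorem \ref{th-main1}. By additivity, $(\lim\varphi)(a)$ depends only on the values of $\varphi$ at the $\HH$-points reducing to $a$.

\subsection{Stability of generic intersections}
We now show that a generic intersection is the limit of any small perturbation of itself. The main point is that this holds also at the singular solutions. We begin with a symmetry in the plane.

\begin{lemma}\label{lm-plane}
Let $\psi$ be a constructible function on $\A^2$ over $L=k\langle\eps\rangle$ with $\dim\psi\le1$. Let $u,w\in\ee$ each be $\delta$-transcendental over $k$. Then for any realization of $k\langle u,w\rangle$,
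$$\int_{b\in w+\mm}\psi(u,b)=\int_{b\in u+\mm}\psi(b,w).$$
\end{lemma}
\begin{proof}
We first show that there are $G_i\in L\{y_1,y_2\}$ and $c_i\in\Z$ such that $\psi=\sum c_im_{G_i}$ at all points having a coordinate $\delta$-transcendental over $L$.

Apply Lemma \ref{lm-basis} to $\psi(u,\cdot)$, clear denominators, and use Lemma \ref{lm-restr}. After subtracting the resulting combination, we may assume that $\psi(b_1,b_2)=0$ whenever $b_1$ is $\delta$-transcendental over $L$. If $b_1$ is $\delta$-algebraic over $L$, then $\psi(b_1,b_2)$ has the same value for all $\delta$-transcendental $b_2$. As a function of $b_1$, this value is a $0$-cycle over $L$. By Lemma \ref{lm-basis}, it is a combination of functions $m_G$ with $G\in L\{y_1\}$. This proves the claim.

It remains to treat $\psi=m_G$. Since $u$ is $\delta$-transcendental over $k$, we have $\bar G(u,\cdot)\ne0$. By Lemma \ref{lm-restr} over $L$, Lemma \ref{lm-coarse}, and Lemma \ref{lm-restr} over $k$,
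$$\int_{b\in w+\mm}m_G(u,b)=\int_{w+\mm}m_{G(u,\cdot)}=m_{\bar G(u,\cdot)}(w)=m_{\bar G}(u,w).$$
The other integral has the same value by symmetry.
\end{proof}

Let $X\subset\PP^n$ and $f:X\to\A^1$ be constructible over $k\langle\eps\rangle$. Let $a\in\PP^n(\ee)$ and $u\in\ee$. We say that {\em $f$ tends to $u$ at $a$} if $f(y)-u\prec1$ for every $y\in X(\HH)$ reducing to $a$. When $f$ is given by a fraction, we give it the value $0$ where the denominator vanishes.

\begin{lemma}\label{lm-exchange}
Let $X\subset\PP^n$ be constructible over $k\langle\eps\rangle$ with $\dim X\le1$. Let $u\in k\langle a\rangle$ be $\delta$-transcendental over $k$. If $f$ and $g$ are constructible over $k\langle\eps\rangle$ and both tend to $u$ at $a$, then
$$(\lim\one_{X\cap\{f=u\}})(a)=(\lim\one_{X\cap\{g=u\}})(a).$$
\end{lemma}
\begin{proof}
Let $\ell$ be a quotient of linear forms with coefficients $c$ generic over $k\langle a\rangle$, and put $w=\ell(a)$. By Lemma \ref{lm-gen}, both $u$ and $w$ are $\delta$-transcendental over $k\langle c\rangle$. So $X\cap\{f=u\}$ and $Y=X\cap\{\ell=w\}$ have dimension at most zero. It suffices to show that the left side equals $(\lim\one_Y)(a)$, which does not involve $f$. Realize $k\langle a,c\rangle$.

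In each affine chart, each coordinate $y_j$ satisfies on $X$ a nontrivial relation $G(f,y_j)=0$ over $k\langle\eps\rangle$, and $\bar G(u,\cdot)\ne0$. Hence the reductions of the points $y\in X(K)$ with $f(y)\in u+\mm$ lie in a set of dimension at most zero defined over $k\langle u\rangle$. The function $\ell$ is defined and injective on the union of this set with $\{a\}$. So for such points $y$,
$$y\in B_a\iff\ell(y)\in w+\mm .$$

For $b\in\A^2$, let $\psi(b)$ be the count $\chi$ of the fiber of $(f,\ell)$ on $X$ over $b$ if this fiber has dimension at most zero, and let $\psi(b)=0$ otherwise. The first case occurs whenever a coordinate of $b$ is $\delta$-transcendental over $k\langle c,\eps\rangle$. The function $\psi$ is constructible of dimension at most one. By (\ref{eq-lim}), (\ref{eq-chiint}), and Lemma \ref{lm-plane} over $k\langle c\rangle$,
\begin{align*}
(\lim\one_{X\cap\{f=u\}})(a)&=\int_{b\in w+\mm}\psi(u,b)=\int_{b\in u+\mm}\psi(b,w)\\
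&=E\{y\in Y\cap B_a:\ f(y)\in u+\mm\}.
\end{align*}

Let $\Gamma\subset\PP^n\times\PP^1$ be the graph of $f$ on $Y$. The last number is $(\lim\one_\Gamma)(a,u)$. Since $f$ tends to $u$ at $a$, Theorem \ref{th-support} shows that the constructible function $(\lim\one_\Gamma)(a,\cdot)$ vanishes outside $u$. Integrating it over $\PP^1(\kappa)$ gives
$$(\lim\one_\Gamma)(a,u)=E(Y\cap B_a)=(\lim\one_Y)(a).\qedhere$$
\end{proof}

\begin{theorem}[Stability]\label{th-stable}
Let $X\subset\PP^n$ be constructible over $k$ with $\dim X\le d$, and let $a\in\PP^n(\ee)$. Let $g_1,\ldots,g_d$ be ordinary rational functions over $k$, regular at $a$, whose values $u_i=g_i(a)$ are $\delta$-independent over $k$. If $f_i:X\to\A^1$ is constructible over $k\langle\eps\rangle$ and tends to $u_i$ at $a$ for each $i$, then
$$(\lim\one_{X\cap\{f_1=u_1,\ldots,f_d=u_d\}})(a)=\one_X(a).$$
\end{theorem}
\begin{proof}
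For each $i$, the set
$$X\cap\{g_j=u_j\ (j<i),\ \ f_j=u_j\ (j>i)\}$$
is defined over $k_i\langle\eps\rangle$, where $k_i=k\langle u_j:j\ne i\rangle$. By additivity of $\delta$-transcendence degree, its dimension is at most one. Lemma \ref{lm-exchange} over $k_i$ allows us to replace $f_i$ by $g_i$. After $d$ steps we reach the set $X\cap\{g_1=u_1,\ldots,g_d=u_d\}$. It does not involve $\eps$, so it is its own limit.
\end{proof}

\section{Degree and the differential B\'ezout theorem}

We extend $\deg_d$ additively to constructible functions of dimension at most $d$. By Lemma \ref{lm-gen}, it vanishes on functions of dimension less than $d$. The degree of an affine $\delta$-variety is its degree as a constructible subset of $\PP^n$. It may differ from the degree of its closure.

\subsection{Intersection with hypersurfaces}

\begin{theorem}\label{th-hyper}
Let $X\subset\A^n$ be constructible with $\dim X\le d$. For $i=1,\ldots,d$, let $h_i$ be any $\delta$-polynomial of degree at most $m_i$, where $m_i\ge1$. Let $G_1,\ldots,G_d$ be generic ordinary polynomials of degrees $m_1,\ldots,m_d$. Then $X\cap\{G_1=h_1,\ldots,G_d=h_d\}$ has dimension at most zero, and its count is $m_1\cdots m_d\deg_dX$.
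\end{theorem}
\begin{proof}
The equations express the $d$ constant terms of the $G_i$ through a solution and the other coefficients. This gives the assertion on dimension.

The count is the same for all generic choices of the $G_i$. We choose
$$G_i=\eps^{-1}\prod_{j=1}^{m_i}\ell_{ij}+H_i,$$
where the $\ell_{ij}$ are generic of degree one and the $H_i$ are generic ordinary polynomials of degrees $m_i$. Let $\varphi$ be the indicator function of the solution set, which is given on $X$ by
\begin{equation}\label{eq-degen}
\prod_j\ell_{ij}=\eps(h_i-H_i),\qquad i=1,\ldots,d.
\end{equation}
We use homogeneous coordinates $(y_0:\cdots:y_n)$, with $y_0=1$ on $X$.

Suppose that $y\in X(\HH)$ reduces to $a$, and that $a_q\ne0$. Then $a$ lies in the Kolchin closure $\overline X\subset\PP^n$, and $y_j\preceq y_q$ for $j=0,\ldots,n$. By (\ref{eq-tame}),
\begin{equation}\label{eq-est}
\eps(h_i-H_i)(y)\prec y_q^{m_i}.
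\end{equation}
By Theorem \ref{th-support}, $\lim\varphi$ is therefore supported on the intersections of $\overline X$ with the $m_1\cdots m_d$ linear spaces $\{\ell_{1j_1}=\cdots=\ell_{dj_d}=0\}$. By Lemma \ref{lm-gen}, no $d+1$ of the forms $\ell_{ij}$ vanish at a point of $\overline X$. So these intersections are disjoint.

Let $a$ lie in one of them, with $a_q\ne0$. Let $u_i$ be the coefficient of $y_q$ in $\ell_{ij_i}$, and put
$$g_i=u_i-\frac{\ell_{ij_i}}{y_q},\qquad f_i=g_i+\frac{\eps(h_i-H_i)}{y_q\prod_{j\ne j_i}\ell_{ij}} .$$
These functions do not involve $u_1,\ldots,u_d$. We have $g_i(a)=u_i$, and $f_i$ tends to $u_i$ at $a$ by (\ref{eq-est}). At points reducing to $a$, the system (\ref{eq-degen}) is equivalent to $f_i=u_i$ for all $i$. Apply Theorem \ref{th-stable} over the field generated by the given data and all coefficients other than $u_1,\ldots,u_d$. It gives $(\lim\varphi)(a)=\one_X(a)$.

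So $\lim\varphi$ is the sum of the indicator functions of $m_1\cdots m_d$ generic linear sections of $X$. Now use $\chi(\varphi)=\chi(\lim\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main3}, a) and b)]
For a), write $f=G_1-h_1$, where $G_1$ is the part of $f$ of order zero. Apply Theorem \ref{th-hyper} with $m_i=1$ and $h_i=0$ for $i>1$. The assertion on $n$ generic polynomials is the case $X=\A^n$ of the same theorem.

For b), recall that differential homogeneity means $F_i(\lambda y)=\lambda^{m_i}F_i(y)$ for a $\delta$-indeterminate $\lambda$. The perturbed section is $V\cap\{F_i=\eps G_i,\ i=1,\ldots,d\}$, where the $G_i$ are generic ordinary forms of degrees $m_i$. Partition $V$ into constructible pieces lying in affine charts. In each chart $F_i$ becomes a $\delta$-polynomial of degree at most $m_i$. By Theorem \ref{th-hyper}, the count of the section is $m_1\cdots m_d\deg V$. By Theorems \ref{th-limit} and \ref{th-support}, its limit has the same count and is supported on $V\cap\{F_1=\cdots=F_d=0\}$.
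\end{proof}

\subsection{Two varieties in general position}
Let $V,W\subset\PP^n$ be $\delta$-varieties of dimensions $d$ and $e$. Their {\em open join} is
$$J=\{(y:z)\in\PP^{2n+1}:\ y\ne0,\ z\ne0,\ (y)\in V,\ (z)\in W\}.$$
It is constructible of dimension $d+e+1$.

\begin{lemma}\label{lm-join}
$\deg_{d+e+1}J=\deg V\cdot\deg W$.
\end{lemma}
\begin{proof}
Take generic linear forms $\lambda_1,\ldots,\lambda_d$ in $y$, generic linear forms $\lambda_{d+1},\ldots,\lambda_{d+e}$ in $z$, and a generic linear form $\lambda_0=\alpha(y)+\beta(z)$. Let $\mu_0,\ldots,\mu_{d+e}$ be generic linear forms in $(y,z)$. The equations $\lambda_i=\eps\mu_i$ define a generic linear section of $J$. Let $\varphi$ be its indicator function.

By Theorem \ref{th-support}, $\lim\varphi$ is supported on the points $a=(y:z)$ where all $\lambda_i$ vanish, and where $y$ and $z$ lie in the affine cones over $V$ and $W$. If $z=0$, then the $d+1$ generic forms $\alpha,\lambda_1,\ldots,\lambda_d$ vanish at a point of $V$, which is impossible. Likewise $y\ne0$.

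So each $\lambda_i$ involves a coordinate $\xi_i$ which is nonzero at $a$. Let $u_i$ be its coefficient. Theorem \ref{th-stable}, with $g_i=u_i-\lambda_i/\xi_i$ and $f_i=g_i+\eps\mu_i/\xi_i$, gives $(\lim\varphi)(a)=1$. Thus $\lim\varphi$ is the indicator function of $J\cap\{\lambda_0=\cdots=\lambda_{d+e}=0\}$.

Let $V_0$ and $W_0$ be the sections of $V$ and $W$ by their respective forms. Then $\alpha$ has no zero on $V_0$, and $\beta$ has none on $W_0$. So the line joining a point of $V_0$ to a point of $W_0$ contains exactly one zero of $\lambda_0$, and this zero is in $J$. By Theorem \ref{th-main1}, $\chi(\varphi)=\chi(V_0\times W_0)=\chi(V_0)\chi(W_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main2}, statement 1]
A generic linear space of codimension $d+e+1=n+1+p$ in $\PP^{2n+1}$ can be given by $y=gz$, with $g$ a generic matrix, together with $p$ generic linear forms in $y$. Let these $p$ forms define $\Lambda\subset\PP^n$. The projection to $y$ identifies the corresponding section of $J$ with $V\cap gW\cap\Lambda$. This set therefore has dimension at most zero, and its count is $\deg V\cdot\deg W$ by Lemma \ref{lm-join}. By Lemma \ref{lm-gen}, $\dim(V\cap gW)\le p$.
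\end{proof}

\subsection{Intersection multiplicities}
Now let $V$ and $W$ be in arbitrary position and defined over $k$. Let $A$ be a generic matrix, let $\Lambda$ be a generic linear space of codimension $p$, and put
\begin{equation}\label{eq-prod}
g_\eps=I+\eps A,\qquad\zeta_{A,\Lambda}=\lim\one_{V\cap g_\eps W\cap\Lambda}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th-main2}, statements 2 and 3]
The matrix $g_\eps$ is generic and reduces to the identity. By statement 1 and Theorems \ref{th-limit} and \ref{th-support},
\begin{equation}\label{eq-bezout}
\supp\zeta_{A,\Lambda}\subset V\cap W\cap\Lambda,\qquad\chi(\zeta_{A,\Lambda})=\deg V\cdot\deg W .
\end{equation}
If the product is nonzero, then $V\cap W$ meets $\Lambda$. So $\dim(V\cap W)\ge p$ by Lemma \ref{lm-gen}. This is statement 3.

Suppose now that $\dim(V\cap W)\le p$. The value $\zeta_{A,\Lambda}(a)$ is given by a constructible function of $(a,A,\Lambda)$ over $k$. For $a\in V\cap W$, let $\mu(a)$ be the value of this function when $A$ is generic over $k\langle a\rangle$ and $\Lambda$ is generic among the spaces through $a$. Then $\mu$ is constructible. If $a$ has $\delta$-transcendence degree $p$ over $k$, then such a pair $(A,\Lambda)$ is generic over $k$. So at these points $\mu$ is determined by (\ref{eq-prod}) and involves no choice.

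Conversely, let $(A,\Lambda)$ be generic over $k$ and let $a\in V\cap W\cap\Lambda$. Comparing $\delta$-transcendence degrees shows that $a$ has $\delta$-transcendence degree $p$ over $k$, and that $(A,\Lambda)$ is generic subject to $a\in\Lambda$. Hence $\zeta_{A,\Lambda}=\mu\one_\Lambda$, and (\ref{eq-bezout}) gives $\deg_p\mu=\deg V\cdot\deg W$.

The Kolchin topology is noetherian. So, modulo functions of dimension less than $p$, there is a unique expression
$$\mu\equiv\sum_Z i(Z)\one_Z$$
as a finite sum over irreducible $\delta$-varieties $Z\subset V\cap W$ of dimension $p$. This defines the $i(Z)$, and applying $\deg_p$ gives the formula.

If $V$ and $W$ are algebraic, then $V\cap g_\eps W\cap\Lambda$ is a finite subset of $\PP^n(K)$, and (\ref{eq-lim}) counts its points which specialize to $a$. This is the classical definition of multiplicity by a generic projective motion \cite{vdw}, \cite[Chapter 11]{fulton}.
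\end{proof}

\begin{remark}
The multiplicities are normalized as one would expect: for the pair $V$, $gW$ with $g$ generic, $\mu\equiv\one_{V\cap gW}$. Indeed, the family in (\ref{eq-prod}) is then the section of $J$ by $g_\eps^{-1}y=gz$ and the equations of $\Lambda$. Theorem \ref{th-stable} applies to it, with the $u_i$ taken from one column of $g$ and from the equations of $\Lambda$.
\end{remark}

\subsection{The degree of a hypersurface}
The degree of a $\delta$-polynomial is shared between its general solution and its singular solutions.

\begin{lemma}\label{lm-div}
For a nonzero $\delta$-polynomial $F$ in $n$ variables, $\deg_{n-1}m_F=\deg F$.
\end{lemma}
\begin{proof}
Parametrize a generic line by $s\mapsto\alpha s+\beta$, with $\alpha,\beta$ generic, and put $G(\alpha,\beta,s)=F(\alpha s+\beta)$. The substitution $\beta\mapsto\beta+\alpha s$ is invertible, so $m_G(\alpha,\beta,s)=m_F(\alpha s+\beta)$. By Lemma \ref{lm-restr}, the restriction of $m_F$ to the line is $m_{G(\alpha,\beta,\cdot)}$. The polynomial $G(\alpha,\beta,\cdot)$ has degree $\deg F$, so the claim follows from Theorem \ref{th-main1}.
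\end{proof}

\begin{example}\label{ex-ritt}
Let $V\subset\PP^2$ be Ritt's curve, the general solution of (\ref{eq-ritt}). It lies in the chart $y_3=1$, where the equation becomes
$$F=y_1^5-y_2^5+(y_1y_2'-y_2y_1')^2 .$$
A zero of $F$ with $y_1y_2'-y_2y_1'\ne0$ lies in $V$ and has $m_F=1$. The other zeros fill the five lines $L_\omega=\{y_1=\omega y_2\}$, where $\omega^5=1$. These lines meet $y_3=0$, so they are not contained in $V$, and $m_F=1$ at their generic points. Hence $m_F\equiv\one_V+\sum_\omega\one_{L_\omega}$ modulo $0$-cycles. By Lemma \ref{lm-div},
$$\deg V=5-5=0 .$$
A generic line meets $V$ in an infinite set with $\chi=0$. This is what allows the intersection to disappear when the line moves to $y_3=0$.
\end{example}

\section{The differential Bernstein theorem}

In this section, we prove Theorem \ref{th-main3} c). We multiply the unknowns by a rapidly varying function, so that differentiation becomes multiplication by a scalar up to a small error. The scalars are then absorbed by the generic coefficients.

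\begin{proof}[Proof of Theorem \ref{th-main3} c)]
Choose $M_i\in{\mathcal A}_i$ and put $u_i=u_{iM_i}$. The equations express $u_1,\ldots,u_n$ through a solution and the other coefficients. So the solution set has dimension at most zero. Its count is the same for all generic coefficients.

Take $\rho\ne0$ in an extension of $\ee\langle\eps\rangle$ with $\rho'=\rho/\eps$, and substitute $y_j=\rho z_j$. Then
$$y_j^{(l)}=\rho\,\eps^{-l}D_lz_j,\qquad\text{where}\quad D_0=1,\quad D_{l+1}=(1+\eps\delta+l\eps\tau_1)D_l .$$
So each monomial $M(y)$ is a nonzero element of $\Q\langle\eps,\rho\rangle$ times the corresponding monomial $M^*(z)$ in the $D_lz_j$. Multiplying the coefficients by such elements leaves them generic over $\Q$. Hence the required count is $\chi(\varphi)$, where $\varphi$ is the indicator function of
$$\Big\{z:\ \sum_{M\in{\mathcal A}_i}u_{iM}M^*(z)=0\ (i=1,\ldots,n),\quad D_lz_j\ne0\ (1\le j\le n,\ l\le s)\Big\}$$
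and the $u_{iM}\in\ee$ are generic over $\Q$. This is a family in the sense of Section 4.

Let $\alpha(M)$ be the multidegree of $M$. By (\ref{eq-tame}) and induction on $l$, we have $D_lz-z\prec z$ for every nonzero $z\in\HH$. Therefore
\begin{equation}\label{eq-mono}
M^*(z)-z^{\alpha(M)}\prec z^{\alpha(M)}\qquad\text{for all }z\in(\HH^\times)^n .
\end{equation}
Consider the ordinary Laurent polynomials $f_i^0=\sum_Mu_{iM}z^{\alpha(M)}$. They have algebraically independent coefficients and Newton polytopes $P_i$. By Bernstein's theorem \cite{bern}, they have exactly $\MV(P_1,\ldots,P_n)$ common zeros in $(\ee^\times)^n$. Moreover, their initial forms with respect to any nonzero rational weight have no common zero there.

Let $z$ be an $\HH$-point with $\varphi(z)\ne0$, and let $\gamma$ be the vector of valuations of its coordinates. By (\ref{eq-mono}), the initial forms of the $f_i^0$ with respect to $\gamma$ vanish at the vector of leading coefficients of $z$. These initial forms are determined by finitely many linear equalities and inequalities in $\gamma$ with integer coefficients. If $\gamma\ne0$, a nonzero rational vector satisfies the same conditions, which is impossible. So $\gamma=0$, and $z$ reduces to a common zero of the $f_i^0$ in $(\ee^\times)^n$. By Theorem \ref{th-support}, $\lim\varphi$ is supported on these zeros.

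At such a zero $a$, apply Theorem \ref{th-stable} to $X=\A^n$, over the field generated by the coefficients other than $u_1,\ldots,u_n$. Take
$$g_i=-\sum_{M\ne M_i}u_{iM}z^{\alpha(M)-\alpha(M_i)},$$
and take as perturbed functions $-\sum_{M\ne M_i}u_{iM}M^*/M_i^*$. By (\ref{eq-mono}), these tend to $g_i(a)=u_i$ at $a$. The conditions $D_lz_j\ne0$ hold at all $\HH$-points reducing to $a$. So $(\lim\varphi)(a)=1$, and
$$\chi(\varphi)=\chi(\lim\varphi)=\MV(P_1,\ldots,P_n).\qedhere$$
\end{proof}

\begin{example}
Let $n=1$ and $s=2$. The solutions of $u_0+u_1y''=0$ form an affine plane over the constants, so $\chi=1$, the length of $[0,1]$. The solutions of $u_0y'+u_1y''=0$ with $y'\ne0$ form a plane minus a line, so $\chi=0$. Here the polytope is the single point $1$.
\end{example}

\section{Conclusion}

In this paper, a degree has been attached to every ordinary differential variety, and conservation of number, B\'ezout's theorem, and Bernstein's theorem have been proved for it. The numerical laws of intersection theory thus hold in differential algebraic geometry in their classical form. What is lost is positivity: degrees can be zero or negative, and two projective differential varieties can fail to meet in the expected dimension only if one of them has degree zero.

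Theorem \ref{th-main2} bounds the dimension of an intersection as a whole, not that of each component. It therefore does not decide Ritt's dimension conjecture or Jacobi's bound.

Several problems remain. Our multiplicities are defined by moving one of the varieties. It would be useful to express them through local differential ideals, and in particular to know whether the function $\mu$ of Section 5.3 equals one at every transversal intersection point; we have proved this only in generic position. One would also like a formula for the degree in terms of the differential Chow form of \cite{gly} and its singular solutions. Finally, our proofs use the Newton diagram method for one derivation, and we do not know whether a similar count exists for partial differential varieties.

\end{document}
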